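# A Rectangle Formula for Noncrossing Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early and Lam proved that the linear map $\Psi$ taking the planar basis to the rays of the noncrossing fan inverts the positive parametrization of $\mathrm{Trop}_{>0}X(k,n)$, and so matches its integer points with noncrossing tableaux. We give a short, self-contained proof. It rests on an explicit formula: each coordinate of $\Psi$ is a signed sum of four tropical Plücker coordinates indexed by rectangles. The duality between planar cross-ratios and noncrossing rays follows as a corollary.

## 1. Introduction

Speyer and Williams [SW05] defined the positive tropical Grassmannian and parametrized it by tropicalizing a network chart of Postnikov [Pos]. Its quotient by lineality is the positive tropical configuration space $\mathrm{Trop}_{>0}X(k,n)$. For $k=2$, the integer points of this space correspond to multisets of noncrossing diagonals of an $n$-gon. The main theorem of Early and Lam [EL] extends this to all $k$. It connects Early's planar basis $\{\mathfrak h_J\}$ [E19, E22] with the rays $\{\mathfrak t_J\}$ of the noncrossing fan [PPS, SSW]: the linear map $\Psi:\mathfrak h_J\mapsto\mathfrak t_J$ is inverse to the positive parametrization $\rho$.

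The argument in [EL] goes through a duality theorem for planar cross-ratios. It identifies $\mathfrak h_J$ with the corank function of a positroid. It then matches every tropical minor at $\mathfrak t_J$ with this corank, by two inductions on path families in a ladder network. Here we reverse the order, proving the bijection first and deducing the duality.

**The rectangle formula.** We look only at Plücker coordinates whose Young diagram is a rectangle. On these coordinates $\rho$ is linear, because each rectangular minor comes from a single path family. A second difference of the coordinates therefore recovers the parameters. Applied to $\mathfrak h_J$, the same second difference gives $\mathfrak t_J$, so it is the map $\Psi$. No positroids are needed, and no minimum over path families is ever computed. The formula also explains why the piecewise-linear map $\rho$ has a linear inverse, which its values on rays alone do not show.

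**Relation to earlier work.** The ingredients have precedents.

- Inverting a network chart by monomials in rectangular minors goes back to [SW05].
- That a tropical Plücker function is determined by such coordinates is due to Danilov, Karzanov and Koshevoy [DKK]; see also [SW21].
- Our function $D_J$ is the MaxDiag statistic of Rietsch and Williams [RW, §§14–15]. They relate its values on rectangles to Gelfand–Tsetlin patterns and realize it by a positive Puiseux point. Lemmas 4.1 and 6.1 are elementary forms of these facts.
- Lemma 3.2 is Early's pairing between cross-ratios and the planar basis [E19, E20, E22].
- Lemmas 5.1 and 5.2 are from [PPS, SSW], and our proof of the second follows the insertion procedure of [SSW].

What is new is the identification of $\Psi$ with the rectangle map, and the resulting proof. We prove all of the ingredients below. The only outside inputs are the three-term Plücker relation and the Lindström–Gessel–Viennot lemma. The further results of [EL] on weights and bounded complexes are not treated.

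### Structure of the paper

Section 2 states the results. Section 3 gives a closed form for the planar basis. Section 4 proves the rectangle formula and shows that $\Psi$ inverts $\rho$. Section 5 treats noncrossing tableaux and completes the proof of the main theorem. Section 6 deduces the duality theorem.

## 2. Main results

Fix $2\le k<n$ and put $m=n-k$. We write $[a,b]$ for an interval of integers, $[a]=[1,a]$, and $j_1<\dots<j_k$ for the entries of $J\in\binom{[n]}k$. A $k$-subset is *cyclic* if it is an interval modulo $n$. The symbol $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise.

Let $\mathbb T^{k,n}$ be the space of real $(k-1)\times m$ matrices modulo adding a constant to any row. Let $\mathbb T^{k,n}_{\mathbb Z}$ be the image of the integer matrices.

### 2.1. Tropical Grassmannian

The *positive tropical Grassmannian* $\mathrm{Trop}_{>0}\mathrm{Gr}(k,n)$ is the set of $\pi\in\mathbb R^{\binom{[n]}k}$ satisfying
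$$\pi_{Sac}+\pi_{Sbd}=\min(\pi_{Sab}+\pi_{Scd},\ \pi_{Sad}+\pi_{Sbc})\tag{2.1}$$
for all $(k-2)$-subsets $S$ and all $a<b<c<d$ outside $S$. (Remark 5.4 checks that this agrees with the definition by Puiseux series.)

This set is stable under translation by the *lineality space* $L$, which consists of the vectors $(\sum_{i\in I}w_i)_I$ for $w\in\mathbb R^n$. Note that $L$ contains the constant vectors. We write $\equiv$ for equality modulo $L$, and denote the quotient by $\mathrm{Trop}_{>0}X(k,n)$. A point of the quotient is *integral* if it has an integer representative.

For variables $x_{\ell,t}$ with $\ell\in[k-1]$ and $t\in[m]$, put
$$g_{r,c}=\sum_{1\le b_r\le\dots\le b_{k-1}\le c}x_{r,b_r}\cdots x_{k-1,b_{k-1}},\qquad g_{k,c}=1.$$
Let $M(\mathbf x)$ be the $k\times n$ matrix formed by the identity matrix followed by the block $\big((-1)^{k-r}g_{r,c}\big)_{r\in[k],\,c\in[m]}$. Its maximal minors $p_I$ are nonzero polynomials with nonnegative coefficients (§4.2).

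Replacing $(+,\times)$ by $(\min,+)$ in these polynomials gives a vector $\pi(y)$ for each real $(k-1)\times m$ matrix $y$. It satisfies (2.1), which is the tropicalization of
$$p_{Sac}\,p_{Sbd}=p_{Sab}\,p_{Scd}+p_{Sad}\,p_{Sbc}.$$
The *positive parametrization* is $\rho(y)=\pi(y)\bmod L$. The proof will show that it depends only on the class of $y$ in $\mathbb T^{k,n}$.

### 2.2. Noncrossing tableaux

Two subsets $I,J$ of the same size *cross* if, possibly after exchanging their names, there are positions $a<b$ with
$$i_a<j_a<i_b<j_b\qquad\text{and}\qquad i_c=j_c\ \text{ for } a<c<b.$$
This is the definition in [SSW], and it restates the one in [EL]. A *noncrossing tableau* $\mathcal J$ is a finite multiset of pairwise noncrossing, non-cyclic $k$-subsets. Define elements of $\mathbb T^{k,n}_{\mathbb Z}$ by
$$(\mathfrak t_J)_{\ell,t}=\chi(j_\ell<\ell+t<j_{\ell+1}),\qquad \mathfrak t_{\mathcal J}=\sum_{J\in\mathcal J}\mathfrak t_J .$$

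### 2.3. Planar basis

A *step* replaces an element $v+1$ of a $k$-subset by $v$, provided $v$ is not already present; indices are taken modulo $n$. Let $d(J,I)$ be the least number of steps leading from $J$ to $I$. The *planar basis* consists of the vectors
$$(\mathfrak h_J)_I=\tfrac1n\,d(J,I).$$
They form a basis of $\mathbb R^{\binom{[n]}k}$ (Lemma 3.2). Hence $\Psi(\mathfrak h_J)=\mathfrak t_J$ defines a linear map $\Psi:\mathbb R^{\binom{[n]}k}\to\mathbb T^{k,n}$.

**Theorem 2.1** (Early–Lam). *The map $\Psi$ vanishes on $L$ and induces a bijection $\mathrm{Trop}_{>0}X(k,n)\to\mathbb T^{k,n}$ with inverse $\rho$. The rule $\Psi(\pi)=\mathfrak t_{\mathcal J}$ defines a bijection between the integer points $\pi$ of $\mathrm{Trop}_{>0}X(k,n)$ and the noncrossing tableaux $\mathcal J$.*

### 2.4. Planar cross-ratios

Let $E(J)=\{v\in J: v+1\notin J\}$, with indices modulo $n$. Then $|E(J)|\geq1$, with equality exactly when $J$ is cyclic. For $A\subseteq E(J)$, let $J_A$ be obtained from $J$ by replacing each $v\in A$ with $v+1$. The *tropical planar cross-ratio* is the linear function
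$$u^t_J(\pi)=\sum_{A\subseteq E(J)}(-1)^{|A|+1}\pi_{J_A}.$$
For non-cyclic $J$ it is a mixed difference of order at least two, so it vanishes on $L$. For $y\in\mathbb T^{k,n}$ we then write $u_J^t(y)=u^t_J(\rho(y))$.

**Theorem 2.2** (Early–Lam duality). *For non-cyclic $J$ and $K$, we have $u^t_J(\mathfrak t_K)=\delta_{J,K}$.*

### 2.5. The rectangle formula

The *rectangles* are the $k$-subsets
$$R(a,s)=[1,a]\cup[a+s+1,\,k+s],\qquad 0\le a\le k,\quad 0\le s\le m.$$
In particular $R(k,s)=R(a,0)=[k]$.

**Theorem 2.3** (Rectangle formula). *For every $\pi\in\mathbb R^{\binom{[n]}k}$, the point $\Psi(\pi)$ is represented by the matrix with $(\ell,t)$ entry*
$$\pi_{R(\ell-1,t)}-\pi_{R(\ell,t-1)}-\pi_{R(\ell,t)}+\pi_{R(\ell+1,t-1)}.$$

**Example 2.4.** For $(k,n)=(3,6)$, the $(1,2)$ entry is $\pi_{345}-\pi_{134}-\pi_{145}+\pi_{124}$. The corresponding minors of $M(\mathbf x)$ are
$$p_{345}=x_{1,2}x_{2,1}x_{2,2},\qquad p_{134}=x_{2,1},\qquad p_{145}=x_{2,2},\qquad p_{124}=1.$$
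So on $\pi(y)$ this entry equals $y_{1,2}$.

## 3. Planar basis and planar cross-ratios

For $k$-subsets $K$ and $I$, define
$$f_{K,I}(v)=|K\cap[v]|-|I\cap[v]|\quad(0\le v\le n),\qquad D_K(I)=\max_v f_{K,I}(v).$$
Since $f=f_{K,I}$ vanishes at $0$ and $n$, we may regard it as a function on $\mathbb Z/n$. It is constant exactly when $I=K$. We use two properties.

**(a)** Replacing $v\in E(I)$ by $v+1$ adds to $f$ the indicator function of $\{v\}$, up to an additive constant. The constant occurs only for $v=n$.

**(b)** The minimum of $f$ is attained on $E(I)$. Indeed, $f(v)-f(v-1)=\chi(v\in K)-\chi(v\in I)$. Start at any minimizer, move left until $v\in I$, and then move right until $v+1\notin I$. None of these moves increases $f$.

**Lemma 3.1.** *We have $(\mathfrak h_K)_I=\max f_{K,I}-\frac1n\sum_{v=1}^n f_{K,I}(v)$. In particular $\mathfrak h_K\equiv D_K$.*

*Proof.* Put $f=f_{K,I}$ and $\sigma(I)=\sum_{v=1}^n(\max f-f(v))$. We show that $d(K,I)=\sigma(I)$.

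Suppose a walk from $K$ to $I$ uses the step $v+1\to v$ exactly $c_v$ times. By (a), $f(v)=c-c_v$ for some constant $c$, and necessarily $c\ge\max f$. So the length $\sum_v c_v$ is at least $\sigma(I)$.

Conversely, let $I\ne K$, and use (b) to choose a minimizer $v\in E(I)$. Since $f(v)<\max f$, replacing $v$ by $v+1$ gives a set $I'$ with $\sigma(I')=\sigma(I)-1$. One step leads from $I'$ to $I$, so $d(K,I)\le\sigma(I)$ by induction.

Finally, $\sum_v f_{K,I}(v)=\sum_{i\in I}i-\sum_{j\in K}j$, and as a function of $I$ this lies in $L$. ∎

**Lemma 3.2.** *For all $J,K\in\binom{[n]}k$, we have $u^t_J(\mathfrak h_K)=\delta_{J,K}-\frac1n\chi(J\text{ is cyclic})$. The vectors $\mathfrak h_K$ form a basis of $\mathbb R^{\binom{[n]}k}$.*

*Proof.* Let $X\subseteq\mathbb Z/n$ be the set of maximizers of $f_{K,J}$. By (a) and Lemma 3.1,
$$(\mathfrak h_K)_{J_A}=(\mathfrak h_K)_J+1-\chi(A\cap X=\emptyset)-|A|/n .$$
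The terms independent of $A$ cancel in the alternating sum, leaving
$$u^t_J(\mathfrak h_K)=\sum_{A\subseteq E(J)\setminus X}(-1)^{|A|}+\frac1n\sum_{A\subseteq E(J)}(-1)^{|A|}|A|=\chi\big(E(J)\subseteq X\big)-\frac1n\,\chi\big(|E(J)|=1\big).$$
By (b), $E(J)\subseteq X$ holds exactly when $f_{K,J}$ is constant, that is, when $J=K$.

Now suppose $\sum_K c_K\mathfrak h_K=0$. Applying $u_J^t$ shows that $c_J=0$ for non-cyclic $J$, and that the $c_J$ for cyclic $J$ are all equal. The $\mathfrak h_K$ are nonzero and have nonnegative entries, so this common value is $0$. ∎

## 4. Rectangles

Define linear maps $Z:\mathbb R^{\binom{[n]}k}\to\mathbb R^{k\times m}$ and $\Phi:\mathbb R^{k\times m}\to\mathbb T^{k,n}$ by
$$Z(\pi)_{\ell,t}=\pi_{R(\ell-1,t)}-\pi_{R(\ell,t-1)},\qquad \Phi(z)_{\ell,t}=z_{\ell,t}-z_{\ell+1,t}.$$
Theorem 2.3 asserts that $\Psi=\Phi Z$.

The kernel of $\Phi$ consists of the matrices $(\alpha_\ell+\beta_t)_{\ell,t}$. The set $R(\ell-1,t)$ arises from $R(\ell,t-1)$ by replacing $\ell$ with $k+t$. So $Z$ sends the element of $L$ given by $w$ to $(w_{k+t}-w_\ell)_{\ell,t}$. Hence
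$$Z(L)=\ker\Phi.\tag{4.1}$$

### 4.1. Proof of Theorem 2.3

Define $\xi_J\in\mathbb Z^{k\times m}$ by $(\xi_J)_{\ell,t}=\chi(j_\ell<\ell+t)$. Directly from the definitions, $\Phi(\xi_J)=\mathfrak t_J$.

**Lemma 4.1.** *We have $Z(D_J)=\xi_J$.*

*Proof.* For $I=R(a,s)$, the function $f_{J,I}$ weakly falls on $[0,a]$, rises on $[a,a+s]$, falls on $[a+s,k+s]$ and rises on $[k+s,n]$. It vanishes at both ends, so
$$D_J(R(a,s))=\max\big(0,\ |J\cap[a+s]|-a\big).$$
With $N=|J\cap[\ell+t-1]|$, we obtain
$$Z(D_J)_{\ell,t}=\max(0,N-\ell+1)-\max(0,N-\ell)=\chi(N\ge\ell)=\chi(j_\ell<\ell+t).\qquad∎$$

By Lemma 3.1 and (4.1), it follows that $\Phi Z(\mathfrak h_J)=\Phi Z(D_J)=\mathfrak t_J$ for every $J$. Thus $\Psi=\Phi Z$, which proves Theorem 2.3. ∎

### 4.2. The positive parametrization

Consider the grid $[k]\times[m]$, with edges $(\ell,t)\to(\ell,t+1)$ of weight $1$ and edges $(\ell,t)\to(\ell+1,t)$ of weight $x_{\ell,t}$. Call $(r,1)$ *source* $r$, and call $(k,c)$ *sink* $c$. Then $g_{r,c}$ is the total weight of the paths from source $r$ to sink $c$. A *hook* is a path that runs along its starting row and then straight down.

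Given $I$, let $r_1>\dots>r_q$ be the elements of $[k]\setminus I$, and let $k+c_1<\dots<k+c_q$ be the elements of $I\setminus[k]$. In the Laplace expansion of $p_I$, the cofactor sign and the signs $(-1)^{k-r}$ multiply to $(-1)^{\binom q2}$. This is the sign of reversing $q$ rows, so $p_I=\det(g_{r_a,c_b})_{a,b\in[q]}$.

The Lindström–Gessel–Viennot lemma [Lin, GV] expresses this determinant as the weighted sum over vertex-disjoint path families from these sources to these sinks, each signed by the permutation it induces. Planarity forces source $r_a$ to be joined to sink $c_a$, so all signs are positive. The hooks from $r_a$ to $c_a$ form one such family. Hence $p_I$ is a nonzero polynomial with nonnegative coefficients.

**Lemma 4.2.** *We have $\Psi(\pi(y))=y$ in $\mathbb T^{k,n}$.*

*Proof.* We claim that for a rectangle the hooks form the only family, and we induct on the number of paths. A family for $R(\ell-1,t)$ consists of a family for $R(\ell,t-1)$ together with a path $P$ from source $\ell$ to sink $t$.

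If $\ell=k$ or $t=1$, the hook is the only such path $P$. Otherwise, by induction, the smaller family contains the hook from source $\ell+1$ to sink $t-1$. This hook occupies columns $1,\dots,t-1$ of row $\ell+1$. So $P$ can leave row $\ell$ only in column $t$, and is again a hook.

Thus the rectangular minors are monomials, and
$$p_{R(\ell-1,t)}/p_{R(\ell,t-1)}=x_{\ell,t}\cdots x_{k-1,t}.$$
Hence $Z(\pi(y))_{\ell,t}=y_{\ell,t}+\dots+y_{k-1,t}$. Applying $\Phi$ gives $y$. ∎

### 4.3. Injectivity

**Lemma 4.3.** *If $\pi$ and $\pi'$ satisfy (2.1) and $\Psi(\pi)=\Psi(\pi')$, then $\pi\equiv\pi'$.*

*Proof.* By (4.1), we may change $\pi'$ by an element of $L$ so that $Z(\pi)=Z(\pi')$. Adding a constant, we may also assume $\pi_{[k]}=\pi'_{[k]}$. Repeating the move $(a,s)\mapsto(a+1,s-1)$ takes every rectangle to $[k]$, and $Z$ records the differences along the way. So $\pi$ and $\pi'$ agree on all rectangles.

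For a $k$-subset $I$, let $a$ be the least element not in $I$, and call $I\setminus[a-1]$ the *core* of $I$. We prove $\pi_I=\pi'_I$ by induction on the size of the smallest interval containing the core.

If the core is empty or an interval, then $I$ is a rectangle. Otherwise let $b$ and $d$ be the least and greatest elements of the core, choose $c\notin I$ between them, and put $S=I\setminus\{b,d\}$. Then $a<b<c<d$, and (2.1) expresses the value at $I=Sbd$ through the values at $Sac$, $Sab$, $Scd$, $Sad$ and $Sbc$. Each of these five sets has its core inside $[b,d]$, and none contains both $b$ and $d$. So the induction hypothesis applies to all five. ∎

## 5. Noncrossing combinatorics

### 5.1. Noncrossing decomposition

**Lemma 5.1.** *A cyclic $k$-subset crosses no $k$-subset.*

*Proof.* Suppose $I$ and $J$ cross, with $i_a<j_a<i_b<j_b$. Then $i_a<j_a<i_{a+1}$ and $j_{b-1}<i_b<j_b$. So $I$ has a gap after position $a$, and $J$ has a gap after position $b-1$.

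If $I$ were cyclic, it would be $[1,a]\cup[m+a+1,n]$, and then $i_b=m+b\ge j_b$. If $J$ were cyclic, it would contain $[1,b-1]$, and then $j_a=a\le i_a$. Both are contradictions. ∎

**Lemma 5.2.** *Let $z\in\mathbb Z^{k\times m}$ have entries in $[0,r]$, weakly increasing in $t$ and weakly decreasing in $\ell$. There is a unique multiset of $r$ pairwise noncrossing $k$-subsets $J$ with $\sum\xi_J=z$.*

*Proof.* Put $z_{\ell,0}=0$. The equation $\sum\xi_J=z$ just prescribes, for each $\ell$, the multiset $A_\ell$ of $\ell$-th entries. It is the $r$-element multiset in $[\ell,\ell+m]$ with $z_{\ell,t}$ elements less than $\ell+t$, for $0\le t\le m$. The inequalities $z_{b,t}\le z_{b-1,t}$ say that
$$\#\{v\in A_b:v>x\}\ \ge\ \#\{v\in A_{b-1}:v\ge x\}\qquad\text{for } x\in[b-1,b-1+m].\tag{5.1}$$

We show by induction on $b$ that exactly one noncrossing multiset of $b$-subsets has entry multisets $A_1,\dots,A_b$. The case $b=1$ is clear. Deleting the last entry, $J\mapsto J'$, preserves the noncrossing property. So the truncations $J'$ are already determined, and it remains to distribute $A_b$ among them.

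Order the truncations by declaring $I'\prec J'$ if $i_a<j_a$ at the last position $a$ where they differ. Sets with equal truncations do not cross. If $I'\prec J'$, a crossing can occur only at the positions $a$ and $b$, so
$$I\text{ and }J\text{ cross}\iff j_{b-1}<i_b<j_b.\tag{5.2}$$
(When $a<b-1$, both $j_a<i_b$ and $j_{b-1}<i_b$ are automatic.)

Go through the truncations from largest to smallest. Append to $J'$ the least unused element $v$ of $A_b$ with $v>j_{b-1}$. Such a $v$ exists by (5.1), since all truncations treated earlier have last entry at least $j_{b-1}$. By (5.2) and the minimality of $v$, no crossing arises.

Each choice is also forced. If no remaining copy of $J'$ received $v$, then $v$ would go to some $I'\prec J'$, and we would have $j_{b-1}<v=i_b<j_b$. ∎

**Proposition 5.3.** *The map $\mathcal J\mapsto\mathfrak t_{\mathcal J}$ is a bijection from noncrossing tableaux to $\mathbb T^{k,n}_{\mathbb Z}$.*

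*Proof.* The cyclic subsets are $[c+1,c+k]$ for $0\le c\le m$, and $[1,a]\cup[m+a+1,n]$ for $0<a<k$. Their matrices $\xi$ have entries $\chi(t>c)$ and $\chi(\ell\le a)$ respectively. These matrices generate the group of integer matrices in $\ker\Phi$.

Given $y\in\mathbb T^{k,n}_{\mathbb Z}$, choose an integer matrix $z$ with $\Phi(z)=y$. After adding a large multiple of $(k-\ell+t)_{\ell,t}\in\ker\Phi$, Lemma 5.2 applies to $z$ for large $r$. Deleting the cyclic subsets from the resulting multiset leaves a tableau $\mathcal J$ with $\mathfrak t_{\mathcal J}=y$.

Now suppose $\mathfrak t_{\mathcal J}=\mathfrak t_{\mathcal K}$. The two sums $\sum\xi_J$ differ by an integer matrix in $\ker\Phi$, so we can make them equal by adjoining cyclic subsets to $\mathcal J$ and $\mathcal K$. We can also equalize the cardinalities by adjoining copies of $[m+1,n]$, for which $\xi=0$. The enlarged multisets are noncrossing by Lemma 5.1, and hence equal by Lemma 5.2. Their non-cyclic parts are $\mathcal J$ and $\mathcal K$. ∎

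### 5.2. Proof of Theorem 2.1

The map $\Psi=\Phi Z$ vanishes on $L$ by (4.1). It is injective on $\mathrm{Trop}_{>0}X(k,n)$ by Lemma 4.3, and $\Psi(\rho(y))=y$ by Lemma 4.2. Hence $\rho$ is well defined on $\mathbb T^{k,n}$, and $\Psi$ and $\rho$ are inverse bijections.

The map $\Psi$ preserves integrality by the rectangle formula. So does $\rho$, since each $\pi(y)_I$ is a minimum of sums of entries of $y$. Proposition 5.3 now gives the bijection with noncrossing tableaux. ∎

**Remark 5.4.** One may instead define $\mathrm{Trop}_{>0}\mathrm{Gr}(k,n)$ as the closure of the valuation vectors of points whose Plücker coordinates are positive Puiseux series in $\tau$. This gives the same set [ALS, SW21], as the proof above shows again. Such vectors satisfy the closed condition (2.1). Conversely, every solution of (2.1) has the form $\pi(y)+(\sum_{i\in I}w_i)_I$. For rational $y$ and $w$, this is the valuation vector of $M(\tau^y)$ with column $i$ scaled by $\tau^{w_i}$. The remaining solutions are limits of these.

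## 6. The duality theorem

**Lemma 6.1.** *The vector $D_K$, and hence $\mathfrak h_K$, satisfies (2.1).*

*Proof.* Let $f=f_{K,Sac}$, and let $X\subseteq[0,n]$ be its set of maximizers. Put $A=[a,b-1]$, $B=[b,c-1]$ and $C=[c,d-1]$. Let $\alpha,\beta,\gamma\in\{0,1\}$ record whether $X$ meets $A,B,C$ respectively, and let $\varepsilon=\chi(X\subseteq B)$. Since $f$ takes integer values, we have the following table.

| $I$ | $f_{K,I}-f$ | $D_K(I)-D_K(Sac)$ |
|---|---|---|
| $Sbc$ | $\mathbf 1_A$ | $\alpha$ |
| $Sad$ | $\mathbf 1_C$ | $\gamma$ |
| $Sbd$ | $\mathbf 1_{A\cup C}$ | $\max(\alpha,\gamma)$ |
| $Scd$ | $\mathbf 1_{A\cup B\cup C}$ | $\max(\alpha,\beta,\gamma)$ |
| $Sab$ | $-\mathbf 1_B$ | $-\varepsilon$ |

So (2.1) becomes
$$\max(\alpha,\gamma)=\min\big(\max(\alpha,\beta,\gamma)-\varepsilon,\ \alpha+\gamma\big).$$
If $\alpha=\gamma=0$, both sides are $0$, because $\varepsilon\le\beta$. Otherwise $\varepsilon=0$, and both sides are $1$. ∎

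*Proof of Theorem 2.2.* By Lemma 6.1, $\mathfrak h_K$ defines a point of $\mathrm{Trop}_{>0}X(k,n)$. Theorem 2.1 gives $\rho(\mathfrak t_K)=\rho(\Psi(\mathfrak h_K))\equiv\mathfrak h_K$. Therefore $u_J^t(\mathfrak t_K)=u^t_J(\mathfrak h_K)=\delta_{J,K}$ by Lemma 3.2. ∎

## References

[ALS] N. Arkani-Hamed, T. Lam, M. Spradlin, *Positive configuration space*, Comm. Math. Phys. 384 (2021).

[DKK] V. Danilov, A. Karzanov, G. Koshevoy, *On bases of tropical Plücker functions*, arXiv:0712.3996.

[E19] N. Early, *Planar kinematic invariants, matroid subdivisions and generalized Feynman diagrams*, arXiv:1912.13513.

[E20] N. Early, *Weighted blade arrangements and the positive tropical Grassmannian*, arXiv:2005.12305.

[E22] N. Early, *From weakly separated collections to matroid subdivisions*, Combinatorial Theory 2 (2022).

[EL] N. Early, T. Lam, *Noncrossing duality and the geometry of positive tropical linear spaces*, arXiv:2604.25212.

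[GV] I. Gessel, G. Viennot, *Binomial determinants, paths, and hook length formulae*, Adv. Math. 58 (1985).

[Lin] B. Lindström, *On the vector representations of induced matroids*, Bull. London Math. Soc. 5 (1973).

[Pos] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.

[PPS] T. K. Petersen, P. Pylyavskyy, D. Speyer, *A non-crossing standard monomial theory*, J. Algebra 324 (2010); arXiv:0806.1776.

[RW] K. Rietsch, L. Williams, *Newton–Okounkov bodies, cluster duality, and mirror symmetry for Grassmannians*, Duke Math. J. 168 (2019); arXiv:1712.00447.

[SSW] F. Santos, C. Stump, V. Welker, *Noncrossing sets and a Graßmann associahedron*, Forum Math. Sigma 5 (2017); arXiv:1403.8133.

[SW05] D. Speyer, L. Williams, *The tropical totally positive Grassmannian*, J. Algebraic Combin. 22 (2005); arXiv:math/0312297.

[SW21] D. Speyer, L. Williams, *The positive Dressian equals the positive tropical Grassmannian*, Trans. Amer. Math. Soc. Ser. B 8 (2021); arXiv:2003.10231.
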